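# A short proof of the characterization of distorted diffeomorphisms of the circle and the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eynard-Bontemps and Militon proved that distortion, almost reducibility and vanishing asymptotic variation are equivalent for smooth circle diffeomorphisms with a periodic orbit and for compactly supported smooth diffeomorphisms of the line. We give a short proof. It quotes only the simplicity of the two groups and Pettis's theorem on Polish groups. The rest is one-variable calculus.

## 1. Introduction

Let $G=\mathrm{Diff}^\infty_+(\mathbb S^1)$ or $\mathrm{Diff}^\infty_c(\mathbb R)$, where $\mathbb S^1=\mathbb R/\mathbb Z$. An element $f\in G$ is *distorted* if it lies in a subgroup generated by a finite set $S$ and the word length satisfies $|f^n|_S=o(n)$. It is *almost reducible* if there are $h_n\in G$, with a common compact support, such that $h_nfh_n^{-1}$ converges to an isometry (a rotation of the circle, or the identity of the line). Put
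$$Nf=D\log Df,\qquad V(f)=\int|Nf|,\qquad V_\infty(f)=\lim_{n\to\infty}\frac{V(f^n)}n .$$
The number $V_\infty(f)$ is Navas's *asymptotic variation*.

**Theorem** (Eynard-Bontemps and Militon [EM]). *For $f\in G$ with a periodic orbit, the following are equivalent:*

1. *$f$ is distorted in $G$;*
2. *$V_\infty(f)=0$;*
3. *$f$ is almost reducible in $G$.*

*The implications $1\Rightarrow2$ and $3\Rightarrow1$ hold for every $f\in G$.*

### Previous work

The only proof I know is that of [EM]. Eynard-Bontemps and Navas [EN2] have adapted it to finite regularity, with a loss of derivatives. Avila [Av] had earlier shown that recurrent circle diffeomorphisms, including rotations, are distorted.

For $3\Rightarrow1$, [EM] proves local perfection theorems. These use Herman's linearization theorem, Sternberg's theorem and a cancellation of the Mather invariant. They are then combined with the simplicity of $G$, the Burago–Ivanov–Polterovich bound on conjugation-invariant norms, and Avila's theorem.

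For $2\Rightarrow3$, [EM] interpolates generating vector fields, which may be only $C^1$ at flat fixed points. This uses theorems of Szekeres, Kopell, Sergeraert and Takens, the flow criterion of [EN1], and the higher derivative estimates of [BE].

### What is new

The contribution is a simpler proof of both hard implications. Of the theorems just listed, we use only the simplicity of $G$.

* **$3\Rightarrow1$ needs no local perfection theorem.** Simplicity and Baire category write every element near the identity as a word of bounded length in finitely many fixed elements and in conjugates $sas^{-1}$, with $a$ fixed and $s$ near the identity. A whole sequence of such conjugates can be recovered from one diffeomorphism.
* **$2\Rightarrow3$ needs no generating vector field for $f$.** We graft the germs of $f$ onto a fixed model, by a perturbation that tends to zero. The conjugacies coming from the two ends of an interval then agree in the limit, by continuity alone, and a cutoff joins them.

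The first argument loses no derivatives. Section 6 draws two new consequences in finite regularity.

### Quoted results

**(S)** *The group $G$ is simple* (Epstein, Herman, Mather, Thurston; see [Th, Ep]).

**(P)** *If a non-meagre subset $B$ of a Polish group is a continuous image of a Polish space, then $B^{-1}B$ is a neighbourhood of the identity.* This is Pettis's theorem together with the Baire property of analytic sets [Ke, 9.9 and 21.6].

### Conventions and the easy implications

Diffeomorphisms are smooth and preserve orientation. Convergence is in the $C^\infty$ topology. We write $\|u\|_{r,I}=\max_{j\le r}\sup_I|D^ju|$, and omit $I$ when it is the whole domain. A function is *flat* at a point if it vanishes there with all its derivatives.

The chain rule
$$N(fg)=(Nf\circ g)\,Dg+Ng \tag{1}$$
gives $V(fg)\le V(f)+V(g)$. So on a finitely generated subgroup, $V$ is at most a constant times the word length. This proves $1\Rightarrow2$. It also follows that $V_\infty(f)=V_\infty(hfh^{-1})\le V(hfh^{-1})$, which proves $3\Rightarrow2$.

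We define $V_\infty$ in the same way on compact intervals. The condition $V_\infty(f)=0$ passes to powers and to restrictions to invariant intervals. It forces $Df(y)=1$ at each fixed point $y$: since $\log Df^n$ vanishes somewhere, $n|\log Df(y)|\le V(f^n)$.

## 2. Almost reducible implies distorted

On the line, let $G_m$ be the subgroup of elements supported in $[-m,m]$. On the circle, let $G_m=G$. These are Polish groups, and their union is $G$.

**Proposition 1.** *Let $H$ be one of the groups $G_m$. There are a constant $C$ and open neighbourhoods $U_1,U_2,\dots$ of the identity in $H$ with the following property. For any sequence $u_n\in U_n$, there is a finite set $S\subset G$ such that $u_n\in\langle S\rangle$ and $|u_n|_S\le Cn$ for all $n$.*

Statements of this kind are derived from local perfection in [Av, EM]. The device of storing a sequence on disjoint intervals, in Step 2, comes from [CF, Av].

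*Proof.* Fix a compact interval $J$ and $T\in G$ such that the intervals $T^j(J)$, $j\ge0$, are pairwise disjoint. Fix $a\in G\setminus\{\mathrm{id}\}$ supported in the interior of $J$.

*Step 1: category.* For integers $m,d\ge1$ and signs $e_1,\dots,e_d$, put
$$w(x)=\prod_{i=1}^d x_ia^{e_i}x_i^{-1},\qquad Z=\{x\in (G_m)^d: w(x)\in H\}.$$
The set $Z$ is closed, hence Polish, and $w:Z\to H$ is continuous. By (S), these countably many sets $w(Z)$ cover $H$. By Baire's theorem we can fix $m,d,e_1,\dots,e_d$ so that $w(Z)$ is non-meagre.

There is a point $x\in Z$ all of whose neighbourhoods in $Z$ have non-meagre image. Otherwise, countably many open sets with meagre image would cover $Z$. Fix such an $x$.

Let $W$ be an open neighbourhood of the identity in $G_m$. Applying (P) to $B=w\big(Z\cap(x_1W\times\dots\times x_dW)\big)$ gives:

$(*)$ *Every $u\in H$ close enough to the identity is a product of $2d$ elements of the form $x_i(sas^{-1})^{\pm1}x_i^{-1}$, each with its own $s\in W$.*

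Neither $d$ nor the $x_i$ depend on $W$.

*Step 2: storage.* Let $\chi$ be a smooth function supported in the interior of $J$ and equal to $1$ on $\operatorname{supp}a$. For $s\in G_m$ near the identity, put $\hat s=\mathrm{id}+\chi\cdot(s-\mathrm{id})$, using lifts near the identity on the circle. Then $\hat s$ is a diffeomorphism supported in $J$, and $\hat s\to\mathrm{id}$ as $s\to\mathrm{id}$. For $j\ge1$, choose an open neighbourhood $W_j$ of the identity in $G_m$ such that
$$\|T^j\hat sT^{-j}-\mathrm{id}\|_j\le2^{-j}\qquad\text{for all } s\in W_j .$$

Given any sequence $s_j\in W_j$, set
$$F=\mathrm{id}+\sum_{j\ge1}\big(T^j\hat s_jT^{-j}-\mathrm{id}\big).$$
The series converges in $C^\infty$. Its terms have disjoint supports inside $\operatorname{supp}T$, and $DF\ge1/2$. So $F\in G$.

The map $F_j=T^{-j}FT^j$ agrees with $s_j$ on $\operatorname{supp}a$, so $s_j^{-1}F_j$ commutes with $a$. Therefore $s_jas_j^{-1}=F_jaF_j^{-1}$. This is a word of length at most $4j+3$ in $a,T,F$.

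*Step 3.* Choose $U_n$ so that $(*)$ holds on $U_n$ with $W=W_1\cap\dots\cap W_{2dn}$. Given $u_n\in U_n$, label the $2d$ elements $s$ in its decomposition as $s_j$, for $2d(n-1)<j\le2dn$. Then $s_j\in W_j$, so Step 2 applies. With $S=\{a,T,F,x_1,\dots,x_d\}$ we get $|u_n|_S\le2d(8dn+5)$. ∎

**Corollary 2** (compare [LM]). *Every countable subset of $G_m$ lies in a finitely generated subgroup of $G$.*

*Proof.* As in [EM], we take roots of flows. Let $G'=G$ on the circle, and $G'=\mathrm{Diff}^\infty_c((-m-1,m+1))\cong G$ on the line. Thus $G_m\subset G'\subset G_{m+1}$, and we give $G'$ the topology of $G_{m+1}$.

The time-one maps of continuous one-parameter subgroups of $G'$ generate a nontrivial normal subgroup, which is $G'$ by (S). So the given set lies in the group generated by countably many time-one maps $\phi_n^1$. Take the sets $U_n$ for $H=G_{m+1}$, choose integers $k_n\ge 1$ with $\phi_n^{1/k_n}\in U_n$, and apply Proposition 1. ∎

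**Proof of $3\Rightarrow1$.** Take $H=G_m$ containing $f$ and the conjugators, and let $R$ be the limiting isometry. By recurrence of rotations, there are integers $m_n\ge n^2$ with $R^{m_n}\in U_n$. Since $U_n$ is open, there are $h_n\in H$ with
$$u_n=h_nf^{m_n}h_n^{-1}\in U_n .$$
By Proposition 1 and Corollary 2, there is a finite set $S$ such that $\langle S\rangle$ contains $f$ and every $h_n$, and $|u_n|_S\le Cn$.

The stable length $\tau(u)=\lim_j|u^j|_S/j$ is invariant under conjugation in $\langle S\rangle$. Hence
$$n^2\tau(f)\le m_n\tau(f)=\tau(u_n)\le Cn$$
for all $n$, and $\tau(f)=0$. ∎

The next three sections prove $2\Rightarrow3$.

## 3. Two limit coordinates

Let $\mathcal D$ be the set of diffeomorphisms $f$ of $[0,1]$ with $f(x)>x$ on $(0,1)$. Put $c=1/2$. The following lemma is known in substance: see [Yo] for the continuity and [EN1] for the last assertion. We prove it directly.

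**Lemma 3.** *For $f\in\mathcal D$, the limits*
$$t_f^\pm=\lim_{n\to\pm\infty}\frac{f^n-f^n(c)}{f^{n+1}(c)-f^n(c)}$$
*exist and depend continuously on $f$, in the sense of $C^\infty$ convergence on compact subsets of $(0,1)$. They have positive derivative. If $V_\infty(f)=0$, then $t_f^+=t_f^-$.*

*Proof.* The quotient is the function $t$ determined by $Nt=Nf^n$, $t(c)=0$ and $t(f(c))=1$. It is recovered from $Nf^n$ by integrating, exponentiating and integrating again. So it suffices to prove existence, continuity and equality for $\nu_f^\pm=\lim_{n\to\pm\infty}Nf^n$. For the first two we treat $\nu^+$, the other case being symmetric. By (1),
$$Nf^n=\sum_{j=0}^{n-1}(Nf\circ f^j)\,Df^j. \tag{2}$$

Let $K=[\alpha,\beta]\subset(0,1)$ with $\alpha<\beta$, and choose $M$ with $f^M(\alpha)>\beta$. The intervals $f^j(K)$ cover each point at most $M$ times, so
$$\sum_{j\ge n}|f^j(K)|\le M\,(1-f^n(\alpha)). \tag{3}$$

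We claim that $\|Df^n\|_{r,K}\le C_r|f^n(K)|$ for all $n\ge0$. By (2), $\int_K|Nf^n|\le MV(f)$. With the mean value theorem, this gives the case $r=0$. Suppose the claim holds for $r$. Then the $j$-th term of (2) is $O(|f^j(K)|)$ in $C^r(K)$. By (3), $Nf^n$ is bounded in $C^r(K)$. The identity $D^2f^n=Nf^n\cdot Df^n$ now gives the claim for $r+1$.

The same bounds show that (2) converges in every $C^r(K)$, with
$$\|\nu_f^+-Nf^n\|_{r,K}\le C'_r\,(1-f^n(\alpha)).$$
For each $r$, the constants are locally uniform in $f\in\mathcal D$. For fixed $n$, both $Nf^n$ and $f^n(\alpha)$ are continuous in $f$. Since $f^n(\alpha)\to1$, it follows that $\nu_f^+$ is continuous in $f$.

Finally, take $K=[x,f(x)]$ for any $x\in(0,1)$. Its iterates have disjoint interiors, so (1) gives
$$V(f^n)\ge\sum_{j=1}^n\int_{f^{-j}(K)}|Nf^n|=\sum_{j=1}^n\int_K|Nf^{n-j}-Nf^{-j}|.$$
Dividing by $n$ and passing to the limit gives $V_\infty(f)\ge\int_K|\nu_f^+-\nu_f^-|$. ∎

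A *model* is the time-one map $g\in\mathcal D$ of a smooth vector field $Y$ on $[0,1]$ that is positive on $(0,1)$ and flat at $0$ and $1$. Then $g-\mathrm{id}$ is flat at $0$ and $1$. Scaling $Y$ gives models arbitrarily close to the identity. From $Dg^n=(Y\circ g^n)/Y$ we get
$$Ng^n=\frac{DY\circ g^n-DY}{Y}\longrightarrow-\frac{DY}Y\qquad(n\to\pm\infty).$$
So $t_g^+=t_g^-$ for every model.

## 4. Conjugating on an interval

### Grafting a germ onto a model

The next lemma adjusts a transit time by the intermediate value theorem, an idea also used in [EM].

**Lemma 4.** *Let $g$ be a model. Let $f_k\in\mathcal D$ and $0<\ell_k\to0$ satisfy*
$$\|f_k-\mathrm{id}\|_{r,[0,\ell_k]}=O(\ell_k^s)\qquad\text{for all } r,s. \tag{4}$$
*Then for large $k$ there are $g_k\in\mathcal D$ and diffeomorphisms $h_k$ of $[0,1)$ such that*
$$g_k\to g,\qquad h_kf_k=g_kh_k,\qquad h_k=\mathrm{id}\text{ near }0,\qquad h_k(c)=c.$$

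*Proof.* Fix smooth functions $\chi_0$ and $\omega$ with values in $[0,1]$, such that $\chi_0=1$ near $0$, $\chi_0=0$ on $[1/2,\infty)$, $\omega=1$ on $[0,c]$, and $\omega=0$ near $1$. Drop the index $k$ and put
$$\delta=\max_{[0,\ell]}(f-\mathrm{id}),\qquad\eta=4\delta/\ell,\qquad\chi(x)=\chi_0(x/\ell).$$
For $\theta\in[0,1]$, define
$$\gamma_\theta=\mathrm{id}+\big(1-4\theta\chi(1-\chi)\big)\cdot\Big(\chi\cdot(f-\mathrm{id})+(1-\chi)\cdot(g-\mathrm{id}+\eta\omega)\Big).$$

On $[\ell,1]$ we have $\gamma_\theta-g=\eta\omega$. On $[0,\ell]$, the functions $f-\mathrm{id}$, $g-\mathrm{id}$ and $\eta\omega$ are $O(\ell^s)$ in $C^r$ for all $r,s$, while $D^j\chi=O(\ell^{-j})$. Hence $\gamma_\theta\to g$ as $k\to\infty$, uniformly in $\theta$. For large $k$, every $\gamma_\theta$ is therefore a diffeomorphism of $[0,1]$, and $\gamma_\theta\in\mathcal D$ if $\theta<1$. We may also assume $4\delta\le\ell<c$.

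Choose $m$ so large that $\chi=1$ on $[0,z]$, where $z=f^{-m}(c)$. We compare the two extreme parameters.

* The map $\gamma_1$ fixes a point of $(z,\ell/2)$ where $\chi=1/2$. So $\gamma_1^m(z)<c$.
* Since $\eta\ge\delta$, we have $\gamma_0\ge f$ on $[0,\ell]$. So the $\gamma_0$-orbit of $z$ enters $[\ell/2,1]$ no later than the $f$-orbit does. After entering, the $f$-orbit needs at least $\ell/(2\delta)-1\ge1/\eta$ further steps to reach $[\ell,1]$, and hence at least as many to reach $c$. On the other hand, $\gamma_0\ge\mathrm{id}+\eta$ on $[\ell/2,c]$. So $\gamma_0^m(z)>c$.

Thus $\gamma_\theta^m(z)=c$ for some $\theta\in(0,1)$. Let $g_k=\gamma_\theta$. Since $g_k=f$ on $[0,z]$, the sequence $g_k^nf^{-n}$ is eventually constant in $n$ on each compact subset of $[0,1)$. Its limit $h_k$ has positive derivative, is the identity on $[0,z]$, and satisfies $h_kf=g_kh_k$. Moreover $h_k(c)=g_k^m(z)=c$. It maps onto $[0,1)$ because $h_k(f^n(c))=g_k^n(c)\to1$. ∎

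### Thin ends

Say that $f$ is *$k$-thin on the right* of a fixed point $a$ if, for some $0<\ell\le1/k$,
$$f\text{ has no fixed point in }(a,a+\ell]\qquad\text{and}\qquad\|f-\mathrm{id}\|_{k,[a,a+\ell]}\le\ell^k .$$
Thinness on the left is defined symmetrically. The condition gets stronger as $k$ grows. A diffeomorphism of $[a,b]$ has *$k$-thin ends* if it is $k$-thin on the right of $a$ and on the left of $b$.

One source of thinness is *blowing up*, that is, conjugating by homotheties as in [EN1, EM]. Let $Q$ be a finite $f$-invariant set of interior points at which $Df=1$. Fix a small $\rho>0$. For $\lambda>1$, let $\phi_\lambda$ be a diffeomorphism supported in the $3\rho$-neighbourhood of $Q$, with $\phi_\lambda(y+x/\lambda)=y+x$ for $y\in Q$ and $|x|\le2\rho$. As $\lambda\to\infty$, we have on $|x|\le\rho$
$$\phi_\lambda f\phi_\lambda^{-1}(y+x)=f(y)+\lambda\big(f(y+x/\lambda)-f(y)\big)\longrightarrow f(y)+x. \tag{5}$$
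In particular, if $y\in Q$ is an isolated fixed point and $k$ is given, then for large $\lambda$ the conjugate is $k$-thin on both sides of $y$.

**Proposition 5.** *Given $r\in\mathbb N$ and $\varepsilon,L>0$, there is an integer $k$ with the following property. Let $I$ be a compact interval with $L\le|I|\le1$. Let $f$ be a diffeomorphism of $I$ with finitely many fixed points, $k$-thin ends, and $V_\infty(f)=0$. Then $\|hfh^{-1}-\mathrm{id}\|_r<\varepsilon$ for some diffeomorphism $h$ of $I$ equal to the identity near $\partial I$.*

*Proof. Step 1: no interior fixed point.* It suffices to take an arbitrary sequence of such maps $f_k$, with $k$-thin ends, and prove the conclusion for large $k$. After affine changes of coordinate, possibly reversing orientation, we have $f_k\in\mathcal D$. These changes alter $C^r$ norms by bounded factors, so (4) and its analogue at $1$ hold. Since models accumulate at the identity, it suffices to make conjugates of the $f_k$ converge to any given model $g$, using conjugators equal to the identity near $0$ and $1$.

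Lemma 4 gives maps $g_k^-\to g$ and conjugacies $h_k^-$. It also applies to $f_k^{-1}$ and $g^{-1}$ in the coordinate $1-x$. Indeed, $f_k^{-1}-\mathrm{id}=-(f_k-\mathrm{id})\circ f_k^{-1}$ satisfies (4) on an interval half as long. This gives maps $g_k^+\to g$ in $\mathcal D$ and diffeomorphisms $h_k^+$ of $(0,1]$ that conjugate $f_k$ to $g_k^+$, fix $c$, and are the identity near $1$.

For $x\in(0,1)$ and $\pm n$ large, $(g_k^\pm)^n(h_k^\pm(x))=f_k^n(x)$. Since $h_k^\pm(c)=c$, the definition of the limit coordinates gives
$$t^\pm_{g_k^\pm}\circ h_k^\pm=t^\pm_{f_k}.$$
By Lemma 3, $t^+_{f_k}=t^-_{f_k}$. So the diffeomorphism $P_k=h_k^+(h_k^-)^{-1}$ of $(0,1)$ satisfies
$$t^+_{g_k^+}\circ P_k=t^-_{g_k^-}.$$
By Lemma 3 again, both coordinates here converge to $t_g^+=t_g^-$. Hence $P_k\to\mathrm{id}$ on compact subsets of $(0,1)$.

Fix a smooth function $\sigma$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. For large $k$, the map $\psi_k=\mathrm{id}+\sigma\cdot(P_k-\mathrm{id})$ is a diffeomorphism of $(0,1)$. The map $h_k=\psi_kh_k^-$ equals $h_k^-$ near $0$ and $h_k^+$ near $1$, so it is the identity near both ends. The conjugates
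$$h_kf_kh_k^{-1}=\psi_k\,g_k^-\,\psi_k^{-1}$$
converge to $g$ on compact subsets of $(0,1)$. They equal $g_k^-$ near $0$ and $P_kg_k^-P_k^{-1}=g_k^+$ near $1$, on neighbourhoods independent of $k$. So they converge to $g$ on $[0,1]$.

Write $k_0(L)$ for the integer obtained in this step, with $r$ and $\varepsilon$ fixed.

*Step 2: the general case.* Take $k\ge k_0(L/3)$ with $k>6/L$. Let $E$ be the union of the two end intervals in the definition of thinness and their images under $f$. This set contains no interior fixed point and misses the middle third of $I$. Conjugating by a diffeomorphism equal to the identity on $E$ keeps the ends $k$-thin. By such a conjugation, move all interior fixed points into the middle third.

The fixed points now cut $I$ into finitely many intervals. The outer ones have length at least $L/3$. Let $L'$ be the smallest length of any of them. Blow up the interior fixed points, away from $E$, until $f$ is $\max(k,k_0(L'))$-thin on both sides of each. Step 1 now applies on every one of the intervals. The resulting conjugacies fit together, because they are the identity near the endpoints. ∎

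### Flat ends

The other source of thinness is Rolle's theorem. It lets us allow any set of fixed points.

**Proposition 6.** *Let $f$ be a diffeomorphism of a compact interval $I$ with $|I|\le1$. Suppose that $V_\infty(f)=0$ and that $\Delta=f-\mathrm{id}$ is flat at both endpoints. Then $h_nfh_n^{-1}\to\mathrm{id}$ for some diffeomorphisms $h_n$ of $I$, each equal to the identity near $\partial I$.*

*Proof.* Fix $r$ and $\varepsilon$. The points where $\Delta$ is flat form a closed set. On a component $(a,b)$ of its complement, $\|\Delta\|_{r,[a,b]}\le(b-a)\|\Delta\|_{r+1}$. This is less than $\varepsilon$ for all but finitely many components. So it suffices to treat one component $(a,b)$, by a conjugacy equal to the identity near $a$ and $b$. The fixed points in $(a,b)$ are isolated, since $\Delta$ is not flat there.

*Claim. For every $k$, there are fixed points $a'\ge a$, arbitrarily close or equal to $a$, on whose right $f$ is $k$-thin.*

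If the fixed points in $(a,b)$ do not accumulate at $a$, take $a'=a$ and use Taylor's formula.

Otherwise, take a fixed point $y>a$ close to $a$. The fixed points in $(a,y]$ form a sequence decreasing to $a$. Let $[a',a'+2\ell]$ be a *longest* interval between consecutive terms. Together with the $2k-1$ such intervals immediately to its left, it forms an interval $K$ of length at most $4k\ell$ that contains $2k+1$ zeros of $\Delta$. By Rolle's theorem, each of $\Delta,D\Delta,\dots,D^{2k}\Delta$ vanishes somewhere in $K$. Repeated integration gives
$$\|\Delta\|_{k,K}\le(4k\ell)^{k+1}\|\Delta\|_{2k+1}.$$
As $y\to a$ we have $\ell\to0$. So eventually $\ell\le1/k$ and the right side is at most $\ell^k$. This proves the claim.

Take $k$ from Proposition 5 with $L=(b-a)/2$. Choose $a'$ by the claim, and $b'\le b$ symmetrically. Take them so close to $a$ and $b$ that $b'-a'\ge L$ and $\Delta$ has $C^r$ norm less than $\varepsilon$ on $[a,a']\cup[b',b]$. On $[a',b']$, the map $f$ has finitely many fixed points and $k$-thin ends. Apply Proposition 5 there, and extend the conjugacy by the identity. ∎

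## 5. Proof of $2\Rightarrow3$

**The line.** Conjugate $f$ so that it is supported in $[0,1]$. Apply Proposition 6 and extend the conjugacies by the identity.

**The circle.** Let $\tilde f$ be a lift of $f$, with translation number $p/q$ in lowest terms. Let $R$ be the rotation by $p/q$. If possible, choose a periodic orbit $O$ along which $f^q-\mathrm{id}$ is flat, and call this the *flat case*. Otherwise $f^q$ has finitely many fixed points, and we let $O$ be any periodic orbit. In both cases $Df^q=1$ on $O$.

The classical average $\phi=\frac1q\sum_{j=0}^{q-1}\tilde f^j$ is the lift of a circle diffeomorphism, and
$$\phi\circ\tilde f=\phi+\frac pq+\frac1q\big(\tilde f^q-\mathrm{id}-p\big).$$
After conjugating by $\phi$, we may therefore assume that $f=R$ and $Df=1$ on $O$. In the flat case, $f-R$ is also flat on $O$. Let $A$ be a closed arc between consecutive points of $O$, or the circle cut open at $O$ if $q=1$. The arcs $R^j(A)$, $0\le j<q$, tile the circle.

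We first find conjugates $f_n$ of $f$ and diffeomorphisms $R_n$, all equal to $R$ on $O$, such that
$$R_n\to R,\qquad f_n=R_n\text{ near }O,\qquad f_n^q|_A\to\mathrm{id}. \tag{6}$$

* In the flat case, let $R_n=R+\chi_n\cdot(f-R)$. Here $\chi_n$ equals $1$ near $O$, is supported within $1/n$ of $O$, and satisfies $D^j\chi_n=O(n^j)$. Flatness gives $R_n\to R$. Let $f_n=h_nfh_n^{-1}$, where $h_n$ is given by Proposition 6 for $f^q|_A$ and is extended by the identity.
* Otherwise, let $\bar f_n$ be obtained from $f$ by blowing up $O$ with $\lambda=n$. By (5), $\bar f_n\to R$ on a fixed neighbourhood of $O$. Let $R_n=R+\chi\cdot(\bar f_n-R)$, where $\chi$ is a fixed cutoff supported in that neighbourhood and equal to $1$ near $O$. For each $k$, the map $\bar f_n^q|_A$ has $k$-thin ends once $n$ is large. So Proposition 5 gives $h_n$, supported in the interior of $A$, with $h_n\bar f_n^qh_n^{-1}\to\mathrm{id}$ on $A$. Let $f_n=h_n\bar f_nh_n^{-1}$.

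Now let $w_n=R_n^{-q}f_n^q$ on $A$, and $w_n=\mathrm{id}$ elsewhere. By (6), $w_n$ is a diffeomorphism equal to the identity near $O$, and $w_n\to\mathrm{id}$. So $F_n=R_nw_n$ satisfies
$$F_n\to R,\qquad F_n=f_n\text{ near }O,\qquad F_n^q=R_n^qw_n=f_n^q\text{ on }A.$$
Define $\Phi_n=F_n^jf_n^{-j}$ on $R^j(A)$, for $0\le j<q$. This map preserves each arc and is the identity near $O$, so it belongs to $G$. The relation $\Phi_nf_n=F_n\Phi_n$ holds by definition on the arcs with $j<q-1$. It holds on the last arc because $F_n^q=f_n^q$ on $A$. Thus the $F_n$ are conjugates of $f$ that converge to $R$. The Theorem is proved. ∎

## 6. A by-product in finite regularity

**Corollary 7.** *Let $r\ge1$ be an integer with $r\ne2$. In $\mathrm{Diff}^r_+(\mathbb S^1)$ and in $\mathrm{Diff}^r_c(\mathbb R)$, every element that is almost reducible in the $C^r$ topology is distorted.*

*Proof.* These groups are simple by Mather's theorem [Ma], and the corresponding groups $G_m$ are Polish. Section 2 applies unchanged, except that $W_j$ is defined using $\|\cdot\|_r$ in place of $\|\cdot\|_j$, and the series for $F$ converges in $C^r$. ∎

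For $r\ge3$, [EN2] obtains distortion in $\mathrm{Diff}^{r-2}_c(\mathbb R)$ and asks whether the loss of derivatives can be avoided. Corollary 7 shows that it can. It says nothing about $r=2$.

Navas [Na] proved that a $C^1$ circle diffeomorphism without hyperbolic periodic points is $C^1$ almost reducible. A hyperbolic periodic point prevents distortion, because $\sup|\log Df|$ is subadditive. Hence *an element of $\mathrm{Diff}^1_+(\mathbb S^1)$ is distorted if and only if it has no hyperbolic periodic point.* This is listed as unknown in [EM] and [EN2].

## References

[Av] A. Avila, *Distortion elements in* $\mathrm{Diff}^\infty(\mathbb R/\mathbb Z)$, arXiv:0808.2334.

[BE] C. Bonatti and H. Eynard-Bontemps, *Connectedness of the space of smooth actions of* $\mathbb Z^n$ *on the interval*, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1209.1601.

[CF] D. Calegari and M. Freedman, *Distortion in transformation groups*, Geom. Topol. 10 (2006), 267–293.

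[EM] H. Eynard-Bontemps and E. Militon, *Almost reducibility, distortion and local perfection for diffeomorphisms of one-manifolds*, arXiv:2507.13770.

[EN1] H. Eynard-Bontemps and A. Navas, *Mather invariant, distortion, and conjugates for diffeomorphisms of the interval*, J. Funct. Anal. 281 (2021); arXiv:1912.09305.

[EN2] H. Eynard-Bontemps and A. Navas, *How (not) to prove (un)distortion for diffeomorphisms of one-manifolds*, arXiv:2607.04001.

[Ep] D. B. A. Epstein, *The simplicity of certain groups of homeomorphisms*, Compositio Math. 22 (1970), 165–173; *Commutators of* $C^\infty$*-diffeomorphisms*, Comment. Math. Helv. 59 (1984), 111–122.

[Ke] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[LM] F. Le Roux and K. Mann, *Strong distortion in transformation groups*, Bull. London Math. Soc. 50 (2018).

[Ma] J. Mather, *Commutators of diffeomorphisms* I and II, Comment. Math. Helv. 49 (1974), 512–528, and 50 (1975), 33–40.

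[Na] A. Navas, *Sur les rapprochements par conjugaison en dimension 1 et classe* $C^1$, Compositio Math. 150 (2014).

[Th] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. 80 (1974), 304–307.

[Yo] J.-C. Yoccoz, *Centralisateurs et conjugaison différentiable des difféomorphismes du cercle*, Astérisque 231 (1995).
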